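\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\re}{\rho_{\rm eff}}
\newcommand{\pe}{p_{\rm eff}}
\newcommand{\lame}{\lambda_{\rm eff}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Existence and finiteness of stars in Energy-Momentum Squared Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which theories in the family $F=R+\eta\,\cT^n$ of Energy-Momentum Squared Gravity admit static stars made of a fluid with $p=w\rho$. The covariant Tolman--Oppenheimer--Volkoff equations of these theories are known to become planar when an effective closure exists. No such sector contains a star, so we analyze the full flow by means of monotone quantities. For both standard matter Lagrangians and all $n>0$, $\eta\neq0$ and $-1<w\le1$, we obtain explicit necessary and sufficient conditions for a regular star of finite radius and positive mass. In particular, dust with positive effective pressure forms stars if and only if $n>3/5$.

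Dust gravitates as a relativistic polytrope of index $N=1/(2n-1)$. We prove two results in the range $3<N<5$ which also hold in general relativity, where the corresponding behavior had been found numerically. For $N$ slightly above $3$, every central density gives a finite radius. For $N$ slightly below $5$, the stellar sequence is interrupted by solutions of finite mass and infinite radius. Their number is unbounded as $N\to5$, and they occur at central enthalpies that are asymptotically integer multiples of an explicit constant times $5-N$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Whether a given kind of matter can form a bounded body in equilibrium is one of the first questions to ask of a theory of gravity. In General Relativity (GR) the answer depends delicately on the equation of state (EoS). A regular solution of the Tolman--Oppenheimer--Volkoff (TOV) equations may end at a finite radius, or its pressure may decrease forever without reaching zero.

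In \emph{Energy-Momentum Squared Gravity} (EMSG) the gravitational Lagrangian also depends on $\cT=T_{\mu\nu}T^{\mu\nu}$~\cite{Katirci,Roshan,Board}, and the answer can differ from that of GR. For example, Nari and Roshan~\cite{Nari} found pressureless stars in the quadratic model. Most work on stars in EMSG integrates the structure equations numerically for selected couplings~\cite{Akarsu,Dayanandan}.

Bittencourt, Campbell, Dunsby and Jor\'as~\cite{BCDJ} recently gave a covariant formulation for $F=R+\eta\cT^n$, based on Refs.~\cite{Carloni,BCDJgr}. They reduced the stellar equations to a planar system under a closure condition on the effective fluid. For a linear physical EoS, that condition holds only for special parameters. Elsewhere they described the regime in which the corrections dominate, and the dust flow for $n=1$. This leaves open which members of the family have stars.

The question leads to a finiteness problem that is only partly solved in GR. For an EoS that is polytropic of index $N$ at low pressure, all regular solutions are finite if $N\le3$~\cite{Makino98,HRU,RR}. If $3<N<5$, this is known for small central densities~\cite{RS,Simon}. For $p\propto\rho^{1+1/N}$, Nilsson and Uggla~\cite{NU} found numerically that all regular solutions remain finite up to $N\approx3.339$, and that isolated infinite solutions appear above this value (see also Refs.~\cite{HRU,AB}). Simon~\cite{Simon} pointed out that these findings lacked a mathematical explanation. We know of no later proof of either.

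The present work establishes three results. Result~1 lists all values of $(n,\eta,w)$ for which a fluid with $p=w\rho$ forms a star, for both matter Lagrangians and without any closure assumption. Result~2 extends finiteness at all central densities to an interval beyond $N=3$. Result~3 proves that the infinite solutions exist near $N=5$ and locates them to leading order. The last two apply to EMSG dust and to both standard polytropes of GR.

Section~\ref{sec:theory} fixes the model. In Sec.~\ref{sec:flow} we rewrite the covariant equations, and in Sec.~\ref{sec:monotone} we derive global criteria for a general EoS. Section~\ref{sec:linear} contains the classification and Sec.~\ref{sec:window} treats the range $3<N<5$. We set $c=8\pi G=1$.

\section{Effective fluid and covariant stellar equations}
\label{sec:theory}

\subsection{Effective variables}

Let $F=R+\eta\cT^n$ with $\eta\neq0$ and $n>0$, so that the corrections vanish in vacuum. For a barotropic perfect fluid, $\cT=\rho^2+3p^2$, and the field equations are Einstein's equations for an effective perfect fluid. We take its variables from Ref.~\cite{BCDJ}. For $L_m=p$,
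\begin{equation}
\re=\rho+\eta\,\cT^{n-1}\left[\left(n-\tfrac12\right)\cT+4n\rho p\right],\qquad
\pe=p+\tfrac{\eta}{2}\cT^n .
\label{eq:Lp}
\end{equation}
For $L_m=-\rho$, with $c_s^2=dp/d\rho$,
\begin{equation}
\re=\rho-\tfrac{\eta}{2}\cT^n,\qquad
\pe=p+\tfrac{\eta}{2}\cT^{n-1}\left[\cT-2n(\rho+p)(\rho+3pc_s^2)\right].
\label{eq:Lrho}
\end{equation}
We write $\lame=\re/\pe$.

\subsection{Structure equations and definition of a star}

Let $\phi$ be the sheet expansion, $\cA$ the acceleration of the static observers and $r$ the areal radius. A hat denotes the derivative with respect to proper radial distance. The covariant TOV equations are~\cite{BCDJ,Carloni}
\begin{align}
\hat\phi&=-\tfrac12\phi^2+\cA\phi-\re-\pe, &
\hat p_{\rm eff}&=-(\re+\pe)\cA,\label{eq:cov1}\\
\hat\cA&=-(\cA+\phi)\cA+\tfrac12(\re+3\pe), &
r^{-2}&=\tfrac14\phi^2+\cA\phi-\pe .\label{eq:cov2}
\end{align}
Here $\hat r=r\phi/2=\sqrt{1-2m/r}$, where $m=\frac12\int_0^r\re\,\bar r^2d\bar r$.

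A \emph{regular solution} has a regular center, a continuous physical density $\rho>0$, and $2m<r$. It is a \emph{star} if $\pe$ first vanishes at a finite radius $R>0$, if $\rho$ has a finite limit there, and if $M=m(R)$ satisfies $0<2M<R$. A star matches a Schwarzschild exterior of positive mass~\cite{BCDJ}. The definition imposes no sign on $\re$ or $\pe$ in the interior.

\section{Covariant flow without closure}
\label{sec:flow}

\subsection{Adapted variables}

Define $h$, up to a constant, by $\hat h=-\cA$, so that $e^{-h}$ is the lapse. Put $X'=e^h\hat X$ and
\begin{equation}
\begin{gathered}
S=re^{-h},\qquad v=r\cA,\qquad D=r\left(\tfrac12\phi+\cA\right),\qquad \cM=Sv,\\
W=e^{2h}\pe,\qquad G=\tfrac12e^{2h}(\re+3\pe).
\end{gathered}
\end{equation}
The quantity $\cM$ is the Komar mass. Substitution into Eqs.~\eqref{eq:cov1}--\eqref{eq:cov2} gives
\begin{equation}
S'=D,\qquad Sh'=-v,\qquad \cM'=S^2G,\qquad SD'=S^2W-v^2,\qquad W'=2Gh',
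\label{eq:sys}
\end{equation}
together with
\begin{equation}
D^2=1+v^2+S^2W,\qquad D-v=\sqrt{1-\frac{2m}{r}},\qquad v(D-v)=\frac mr+\frac12S^2W .
\label{eq:con}
\end{equation}
At the center, $S=v=0$ and $D=1$.

Where $\pe>0$ we have $D\ge1$, and we may use $\tau=\ln S$ as the independent variable. An overdot will denote $d/d\tau$. With
\begin{equation}
\sigma=\frac vD,\qquad \Pi=\frac{S^2W}{1+S^2W},\qquad \Lambda=\frac{2G}{W}=3+\lame,
\end{equation}
and $1-\sigma^2=(1+S^2W)/D^2$, Eqs.~\eqref{eq:sys} become
\begin{equation}
\dot\sigma=(1-\sigma^2)\left[\tfrac12\Lambda\Pi-(1+\Pi)\sigma\right],\qquad
\dot\Pi=\Pi(1-\Pi)(2-\Lambda\sigma),\qquad \dot h=-\sigma .
\label{eq:flow}
\end{equation}
The theory and the EoS enter only through $\Lambda$. Three-dimensional formulations of this kind were developed in Refs.~\cite{NU,HRU}, and $\sigma$ is the variable $\Sigma$ of Ref.~\cite{NU}.

\subsection{An obstruction at the surface}

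Suppose that a star had $\pe<0$ for $r<R$. Then $D'<0$ by Eqs.~\eqref{eq:sys}, so $D(R)<1$. But Eqs.~\eqref{eq:con} give $v>0$ and $D=\sqrt{1+v^2}>1$ at the surface. Hence $\pe>0$ inside every star.

Near the surface $\cA$ is positive and bounded, and $\ln\pe$ tends to $-\infty$ within a finite proper distance. The hat derivative of $\ln\pe$ is $-(1+\lame)\cA$. Therefore every star satisfies
\begin{equation}
\pe>0\ \text{ for } r<R,\qquad \limsup_{r\to R}\lame=+\infty .
\label{eq:nec}
\end{equation}

The planar reduction of Ref.~\cite{BCDJ} requires $\re/\phi^2=f(\pe/\phi^2)$. Since $\pe$ and $y=\pe/\phi^2$ are independent phase-space variables, the identity $\lame=f(y)/y$ forces $\lame$ to be constant on each branch. By Eq.~\eqref{eq:nec}, \emph{the sectors with an exact planar reduction contain no stars}.

\subsection{Regular solutions}
\label{sec:regular}

We call an open interval of physical densities, with an endpoint $\rho_s\ge0$, a \emph{normal branch} if on it $\re>0$, $\pe>0$ and $d\pe/d\rho\ne0$, and if $\pe\to0$ as $\rho\to\rho_s$. On such a branch $dh=d\pe/(\re+\pe)$, so $h$ is the logarithmic enthalpy of the effective fluid. The quantities $W>0$, $G>0$ and $\Lambda>3$ are smooth functions of $h$. Let $h_s$ be the limit of $h$ at $\rho_s$. Either $h_s=-\infty$, or we normalize $h_s=0$.

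Each central value $h_c$ on the branch determines a unique regular solution, which depends continuously on $h_c$ by the standard local theory~\cite{RS}. By Eqs.~\eqref{eq:sys}, $\cM$ is positive and increasing and $h$ is decreasing. Since $\dot\cM\le S^3G$, the solution continues as long as $h>h_s$, with $\sigma,\Pi\in(0,1)$. If $h_s=0$ is reached at finite $\tau$, then $v$ is finite and positive there, and Eqs.~\eqref{eq:con} show that the solution is a star. Otherwise it exists for all $\tau$, and we call it \emph{infinite}.

Consider an infinite solution with $h$ bounded below. Then $\int^\infty\sigma\,d\tau<\infty$, so $\sigma\to0$ along a sequence. Equations~\eqref{eq:flow} give $d(\operatorname{artanh}\sigma)/d\tau\ge\frac32\Pi-2\sigma$. Integrating up to the points of that sequence, we find
\begin{equation}
\int^\infty(\sigma+\Pi)\,d\tau<\infty .
\label{eq:integrable}
\end{equation}
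A limit of $h$ above $h_s$ would imply $\Pi\to1$, which contradicts Eq.~\eqref{eq:integrable}. Thus $h\to h_s$ along every infinite solution. When $h_s=0$, Eq.~\eqref{eq:integrable} and the identity $v^2=\sigma^2/[(1-\sigma^2)(1-\Pi)]$ also give $\liminf_{\tau\to\infty}v=0$.

\section{Monotone quantities and global behavior}
\label{sec:monotone}

In this section the solution lies on a normal branch of an arbitrary smooth EoS.

\subsection{Finite radius}
\label{sec:finite}

Let $h_s=0$ and $\psi=\operatorname{arsinh}v$. Using $Sv'=S^2G-vD$ and $D^2-\cosh^2\psi=S^2W$, we obtain
\begin{equation}
\cosh\psi\,(\psi-h)'=SG-\frac{vSW}{D+\cosh\psi}\ \ge\ S\left(G-\tfrac12W\right)>0 .
\end{equation}
The difference $\psi-h$ starts at $-h_c$. It is positive at the surface of a star, and by Sec.~\ref{sec:regular} it increases to zero along an infinite solution. Hence \emph{a regular solution is a star if and only if it reaches $\psi=h$}. The crossing is unique and transversal, so the set of $h_c$ that give stars is open.

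An infinite solution therefore has $v<\sinh h$, that is, $S>\cM/\sinh h$. From Eqs.~\eqref{eq:sys},
\begin{equation}
\frac{d\cM^2}{dh}=-2S^4G,
\label{eq:dM}
\end{equation}
so that $d\cM^{-2}/dh>2G/\sinh^4h$. Integrating from $h=0$, we find that every infinite solution obeys
\begin{equation}
\cM(h)^2\,I(h)\le1,\qquad I(h)=\int_0^h\frac{2G(y)}{\sinh^4y}\,dy,\qquad 0<h<h_c .
\label{eq:massbound}
\end{equation}
In particular, \emph{if $I$ diverges, every regular solution on the branch is a star}. This is a relativistic form of Makino's Newtonian integral test~\cite{Makino84}. It contains the known cases $\re(\rho_s)>0$~\cite{RS} and $N\le3$~\cite{Makino98,HRU,RR}. The inequality itself will take us beyond $N=3$.

\subsection{Infinite radius}

Again let $h_s=0$, and put $T=\tanh(h/2)$ and $\chi=D-vT$. Equations~\eqref{eq:sys} and \eqref{eq:con} give
\begin{align*}
S\chi'&=S^2(W-TG)+vDT-\tfrac12v^2(1+T^2),\\
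\chi^2-1&=S^2W-2vDT+v^2(1+T^2),
\end{align*}
and therefore
\begin{equation}
2S\chi'=1-\chi^2+S^2W(3-\Lambda T).
\end{equation}
If $\Lambda T>3$, then $\chi'<0$ wherever $\chi>1$. Since $\chi=1$ at the center, $\chi$ never exceeds $1$. At a stellar surface, however, $\chi=\cosh\psi>1$. We conclude that
\begin{equation}
\Lambda>3\coth(h/2)\ \text{ on }(0,h_c]\quad\Longrightarrow\quad\text{the solution is infinite.}
\label{eq:simon}
\end{equation}
This criterion is due to Simon~\cite{Simon}, who derived it from the positive mass theorem. The function $\chi$ is the radial derivative of the areal radius in his conformal metric.

\subsection{Approach to the self-similar fixed point}
\label{sec:attractor}

Suppose instead that $\lame=\lambda_0+O(\pe^{\,\epsilon})$ as $\pe\to0$, with $\lambda_0,\epsilon>0$. Then $h_s=-\infty$ and every regular solution is infinite. With $\Lambda_0=3+\lambda_0$, we also have $\int_{-\infty}|\Lambda-\Lambda_0|\,dh<\infty$. Put $\sigma_\star=2/\Lambda_0$ and $\Pi_\star=4/(\Lambda_0^2-4)$, and define the Volterra-type function
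\begin{equation}
\mathcal V=\Lambda_0\int_{\sigma_\star}^{\sigma}\frac{y-\sigma_\star}{1-y^2}\,dy
+\left(\frac{\Lambda_0}{2}-\sigma_\star\right)\int_{\Pi_\star}^{\Pi}\frac{y-\Pi_\star}{y(1-y)}\,dy\ \ge0 .
\end{equation}
Along the flow \eqref{eq:flow} the mixed terms cancel, leaving
\begin{equation}
\dot{\mathcal V}=-\Lambda_0(1+\Pi)(\sigma-\sigma_\star)^2+O(|\Lambda-\Lambda_0|).
\end{equation}
Now $\Lambda\to\Lambda_0$, and $\sigma+(\sigma-\sigma_\star)^2$ is bounded away from zero. For large $\tau$, then,
\[
\dot{\mathcal V}\le-(\sigma-\sigma_\star)^2+C|\Lambda-\Lambda_0|\,\sigma .
\]
The last term is integrable because $\sigma\,d\tau=-dh$. Hence $(\sigma-\sigma_\star)^2$ is integrable, and since $\dot\sigma$ is bounded, $\sigma\to\sigma_\star$. As $\dot\sigma$ is uniformly continuous, it tends to zero, which forces $\Pi\to\Pi_\star$. By Eqs.~\eqref{eq:con},
\begin{equation}
r^2\pe\to\frac{4}{\lambda_0^2+6\lambda_0+1},\qquad
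\frac{2m}{r}\to\frac{4\lambda_0}{\lambda_0^2+6\lambda_0+1}.
\label{eq:Pint}
\end{equation}
These are the values at the fixed point $P_{\rm int}$ of Ref.~\cite{BCDJ}. For an exactly linear EoS this convergence is known~\cite{Makino98,AB}. The argument shows that it holds for every central density on the branch, whether or not a planar reduction exists.

\section{Linear physical EoS}
\label{sec:linear}

Let $p=w\rho$ with $-1<w\le1$, and put $q=1+3w^2$. Equations~\eqref{eq:Lp} and \eqref{eq:Lrho} take the common form
\begin{equation}
\re=\rho\,(1+az),\qquad \pe=\rho\,(w+bz),\qquad z=\rho^{2n-1},
\end{equation}
with
\begin{align}
L_m=p:&\qquad b=\tfrac12\eta q^n,\qquad a=b\,(2n-1+8nw/q),\\
L_m=-\rho:&\qquad a=-\tfrac12\eta q^n,\qquad b=a\,[2n(1+w)-1].
\end{align}
If $n=1/2$, either $\pe\equiv0$ or $\lame$ is constant, and there are no stars. For $n\neq1/2$, the constants $w$ and $b$ do not both vanish. We distinguish two cases according to the surface density $\rho_s=\rho(R)$.

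\subsection{Surface at nonzero density}

A zero of $\pe$ at $\rho_s>0$ exists exactly when $wb<0$. At that point
\begin{equation}
z=-\frac wb,\qquad \re=\rho_s\left(1-\frac{aw}{b}\right),\qquad \frac{d\pe}{d\rho}=(1-2n)w\neq0 .
\end{equation}
If $aw/b>1$, then $\lame\to-\infty$ on the side where $\pe>0$. If $aw/b=1$, then $\lame\equiv1/w$. Both cases violate Eq.~\eqref{eq:nec}. If $aw/b<1$, there is a normal branch on one side of $\rho_s$, with $h_s=0$ and $G(0)>0$. Then $I$ diverges, and every central density on that branch gives a star. The sign of the relevant factor follows from
\begin{equation}
1-\frac{aw}{b}=
\begin{cases}
(1+w)\left[1-2nw(1+3w)/q\right], & L_m=p,\\[1mm]
(1+w)(2n-1)/[2n(1+w)-1], & L_m=-\rho .
\end{cases}
\end{equation}
We call these stars type~I.

\subsection{Surface at zero density}

If $w\ne0$ and $b\neq0$, then $\lame$ tends to $1/w$ or to $a/b$ as $\rho\to0$, so Eq.~\eqref{eq:nec} fails. Two possibilities remain.

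\paragraph{Type II: $w=0$.} Equation~\eqref{eq:nec} requires $b>0$ and $n>1/2$. We set $N=1/(2n-1)$, with $\beta=N$ for $L_m=p$ and $\beta=1$ for $L_m=-\rho$.

\paragraph{Type III: $b=0$.} This happens only for $L_m=-\rho$ with $2n(1+w)=1$. Equation~\eqref{eq:nec} requires $w>0$ and $a>0$. We set $N=1/w$ and $\beta=1$.

\medskip
In both cases the half-line $\rho>0$ is a normal branch, and for some constant $k>0$,
\begin{equation}
\re+\pe=k\,\pe^{N/(N+1)}+\frac{N+1}{\beta}\,\pe,\qquad 0<\beta\le N+1 .
\label{eq:poly}
\end{equation}
This family also contains the two standard polytropes of GR. Tooper's adiabatic EoS~\cite{Tooper} has $\beta=1$, and $p\propto\rho^{1+1/N}$ has $\beta=N+1$. Integrating $d\pe/dh=\re+\pe$ and choosing the unit of length suitably, we get
\begin{equation}
W=\frac{2e^{2h}}{N+1}\left[\beta\left(e^{h/\beta}-1\right)\right]^{N+1},\qquad
\Lambda=2+\frac{N+1}{\beta\,(1-e^{-h/\beta})} .
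\label{eq:W}
\end{equation}
Both $\re$ and $G=\frac12dW/dh$ increase with $h$, and
\begin{equation}
G=h^N\left[1+gh+O(h^2)\right],\qquad g=\frac{N+2}{N+1}\left(2+\frac{N+1}{2\beta}\right).
\label{eq:G}
\end{equation}

For $N\le3$ the integral $I$ diverges, so every regular solution is a star.

For $3<N<5$ we use a theorem of Rendall and Schmidt~\cite{RS} (see also Sec.~5 of Ref.~\cite{Simon}). It states that in GR, if $p\propto\rho^{1+1/N}[1+\rho^{1/N}f(\rho^{1/N})]$ with $f$ smooth and $1<N<5$, all sufficiently small central densities give a finite radius. The EoS \eqref{eq:poly} has this form, because $\re^{1/N}$ is a smooth function of $\pe^{1/(N+1)}$ with nonzero derivative at the origin.

For $N\ge5$, note that $\beta(1-e^{-h/\beta})=\int_0^he^{-y/\beta}dy$ increases with $\beta$. Using $\beta\le N+1$ and the convexity of the exponential, we find
\begin{equation}
\Lambda\ \ge\ 3+\frac{1}{e^{h/(N+1)}-1}\ >\ 3+\frac{N+1}{e^h-1}\ \ge\ 3\coth\frac h2 .
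\end{equation}
By Eq.~\eqref{eq:simon} there are no stars. Thus types II and III contain stars exactly when $N<5$.

\subsection{Classification}

The cases above are exhaustive, so we have proved the following.

\paragraph{Result 1.} \emph{Let $n>0$, $\eta\neq0$ and $p=w\rho$ with $-1<w\le1$. A star exists if and only if the parameters satisfy one of the conditions in Table~\ref{tab:class}.}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
\textbf{Type} & $\boldsymbol{L_m=p}$ & $\boldsymbol{L_m=-\rho}$\\
\hline
I & $\eta w<0$,\quad $n\ne1/2$, & $\eta w$,\ \ $2n-1$\ and\ $2n(1+w)-1$\\
 & $2nw(1+3w)<1+3w^2$ & all positive or all negative\\
\hline
II & $w=0$,\quad $\eta>0$,\quad $n>3/5$ & $w=0$,\quad $\eta<0$,\quad $n>3/5$\\
\hline
III & none & $2n(1+w)=1$,\quad $\eta<0$,\quad $w>1/5$\\
\hline
\end{tabular}
\caption{All parameters for which a linear physical EoS admits a star. The physical density at the surface is $(-w/b)^{1/(2n-1)}$ for type~I and zero for types II and III.}
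\label{tab:class}
\end{table}

\medskip
For example, radiation with $L_m=p$ forms stars exactly when $\eta<0$, $n<1$ and $n\ne1/2$. The two radiation portraits of Ref.~\cite{BCDJ}, with $n=1/2$ and $n=1$, lie at the excluded boundary values of $n$. In a star of type~I the physical pressure vanishes nowhere, and the physical density increases outward if $(2n-1)w>0$.

If $w,a,b>0$, there are no stars, and Sec.~\ref{sec:attractor} determines the behavior of all regular solutions. They obey Eq.~\eqref{eq:Pint}, with $\lambda_0=1/w$ for $n>1/2$ and $\lambda_0=a/b$ for $n<1/2$.

For dust with $b>0$ and $n=1$ we have $N=1$. Every regular solution is then a star, as asserted in Ref.~\cite{BCDJ}. The monotonic decrease of $\rho$ does not by itself imply this, since $\rho$ also decreases for $1/2<n\le3/5$, where no surface is reached.

\section{Dust and polytropes with $3<N<5$}
\label{sec:window}

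We now ask which central densities give stars for the EoS \eqref{eq:poly}, with $3<N<5$ and $1\le\beta\le N+1$. For dust this is the range $3/5<n<2/3$. The letters $c$ and $C$ denote positive constants independent of $N$, $\beta$ and $h_c$. By Eq.~\eqref{eq:W},
\begin{equation}
c\,h^N\le G\le Ch^N\quad(0<h\le4),\qquad W\le\tfrac12hG .
\label{eq:Gbounds}
\end{equation}

\subsection{Indices close to three}

The integral $I$ in Eq.~\eqref{eq:massbound} is of order $1/(N-3)$. To exclude infinite solutions we therefore need a lower bound on $\cM$ that survives the limit $h_c\to\infty$.

Take two levels $0<h_2<h_1\le h_c$, and label the values there by $1$ and $2$. Between them, $D\ge1$ gives $d\cM/dS\le G_1S^2$, and so $v\le v_1S_1/S+G_1S^2/3$. Moreover $\sigma\le f(v)$, where $f(y)=y/\sqrt{1+y^2}$ is increasing and satisfies $f(y_1+y_2)\le f(y_1)+y_2$. Hence
\begin{equation}
h_1-h_2=\int_{S_1}^{S_2}\sigma\,\frac{dS}{S}\ \le\ \int_0^{v_1}\frac{f(y)}{y}\,dy+\frac16G_1S_2^2\ \le\ v_1+\frac16G_1S_2^2 .
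\label{eq:layer}
\end{equation}
Buchdahl's inequality~\cite{Buchdahl} (see Eq.~(7) of Ref.~\cite{NU}) gives $2m/r\le8/9$ at every radius of a regular solution with positive pressure and positive, nonincreasing density. Combined with Eqs.~\eqref{eq:con} and $\Lambda>3$, it yields $v\le\frac43+\frac32S^2W\le\frac43+S^2G$.

Choose $h_1=\min(h_c,4)$ and $h_2=h_1/2$. If $h_1=h_c$, then $v_1=0$, and Eq.~\eqref{eq:layer} gives $G_1S_2^2\ge3h_1$. If $h_1=4$, it gives $2\le\frac43+\frac76G_1S_2^2$. In both cases $G_1S_2^2\ge h_1/7$, so $S_2^2\ge c\,h_1^{1-N}$. Equations~\eqref{eq:dM} and \eqref{eq:Gbounds} now imply
\begin{equation}
\cM(h_1/4)^2\ge2S_2^4\int_{h_1/4}^{h_1/2}G\,dh\ge c\,h_1^{3-N},\qquad
I(h_1/4)\ge\frac{c\,h_1^{N-3}}{N-3}.
\end{equation}
The powers of $h_1$ cancel in the product. By Eq.~\eqref{eq:massbound}, an infinite solution requires $N-3\ge c$.

\paragraph{Result 2.} \emph{There is a constant $N_1>3$ such that, for $3<N<N_1$ and $1\le\beta\le N+1$, every regular solution with the EoS \eqref{eq:poly} is a star, whatever its central density.}

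\subsection{Indices close to five}

Near $N=5$ two small effects compete. Lowering $N$ favors a finite radius, while the relativistic term $gh$ in Eq.~\eqref{eq:G} opposes it. A similar competition occurs for the flat-space equation $\Delta u+u^p+u^q=0$, with $p$ slightly subcritical and $q$ supercritical. For that equation Bam\'on, Flores and del Pino~\cite{BFdP} proved the existence of many ground states, and Campos~\cite{Campos} constructed solutions resembling superposed Lane--Emden profiles. We follow that picture and use an energy balance of Melnikov type for the TOV equations.

Define
\begin{equation}
\delta=5-N,\qquad \kappa=\frac{15\pi\beta}{32(2\beta+3)},\qquad h_c=\theta\kappa\delta .
\label{eq:kappa}
\end{equation}
Fix an integer $J_0\ge1$. Let $0<\theta\le J_0+\frac12$ and let $\delta$ be small. Constants may now depend on $J_0$. We introduce the Emden--Fowler variables
\begin{equation}
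\nu=\frac{2}{N-1},\qquad u=S^\nu h,\qquad x=\tau+\frac{\ln h_c}{\nu},\qquad\text{so that}\quad h=h_ce^{-\nu x}u .
\end{equation}
Let $x_\star$ be the point where $\psi=h$, with $x_\star=\infty$ for an infinite solution. We work only up to $x_\star$, so that $v\le\sinh h$.

\paragraph{A priori bounds.}
Let $\bar D$ be the maximum of $D$ between the center and the current point. Since $G$ decreases outward, $\cM=\int S^2G\,dS/D\ge GS^3/(3\bar D)$, which means $S^2G\le3\bar Dv$. Equations~\eqref{eq:con} and \eqref{eq:Gbounds} then give
\[
\bar D^2\le1+\sinh^2h_c+\tfrac32\bar D\,h_c\sinh h_c ,
\]
so $\bar D\le2$. Consequently $S^2G\le Ch$, $S^2W\le Ch^2$ and $D=1+O(h^2)$. Using $u^{N-1}=S^2h^{N-1}$, $h\le h_c$ and $\dot u/u=\nu-\sigma/h$, we obtain
\begin{equation}
u\le C\min(1,e^{\nu x}),\qquad |\dot u|\le u,\qquad h\le Ch_c\min(1,e^{-\nu x}).
\label{eq:apriori}
\end{equation}
We also have $\sigma\le v\le G(h_c)S^2/3\le Ch_ce^{2x}$. Hence, uniformly as $x\to-\infty$,
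\begin{equation}
u=e^{\nu x}\left[1+O(e^{2x})\right],\qquad \dot u/u=\nu+O(e^{2x}).
\label{eq:center}
\end{equation}

\paragraph{Energy balance.}
The first of Eqs.~\eqref{eq:flow} can be written as
\[
\ddot h+(1-\dot h^2)\left[\dot h+\frac{S^2(G+\dot hW)}{1+S^2W}\right]=0 .
\]
Multiplying by $S^\nu$ and using Eq.~\eqref{eq:G} and the bounds above, we get
\begin{equation}
\ddot u-\nu(1-\nu)u+u^N=\frac{\delta}{N-1}\,\dot u-g\,h\,u^N+O(h^2u),
\label{eq:u}
\end{equation}
where we used $2\nu-1=\delta/(N-1)$. The energy
\[
H=\tfrac12\dot u^2-\tfrac12\nu(1-\nu)u^2+\frac{u^{N+1}}{N+1}
\]
vanishes at $x=-\infty$. By Eqs.~\eqref{eq:apriori} and \eqref{eq:u}, uniformly in $x$,
\begin{equation}
H(x)=\frac{\delta}{N-1}\int_{-\infty}^x\dot u^2\,dx-g\int_{-\infty}^xh\,u^N\dot u\,dx+O(h_c^2).
\label{eq:H}
\end{equation}
The second integrand is bounded in modulus by $Ch_ce^{-|x|/2}$. In particular, $H\ge-C\delta$.

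\paragraph{Turning points.}
At a zero of $\dot u$, the bound $H\ge-C\delta$ leaves two options: $u=O(\sqrt\delta)$, or $u^4\ge\frac34-o(1)$ as $\delta\to0$. Equation~\eqref{eq:u} gives $\ddot u/u=\frac14-u^4+o(1)$. In the first case the point is therefore a nondegenerate minimum, with $H<0$. In the second it is a nondegenerate maximum.

If $x_\star<\infty$, then $\sigma/h=1+O(h^2)$ there, and so
\begin{equation}
\dot u/u=\nu-1+O(h^2)<0,\qquad H\ge-C\delta\,u^2\qquad\text{at }x=x_\star .
\label{eq:exit}
\end{equation}
If $x_\star=\infty$ and $u$ is eventually monotone, then $u$ converges, and $\dot u\to0$ because $\ddot u$ is bounded. A positive limit would satisfy one of the two options above. This would keep $\ddot u$ away from zero, which is impossible. So in this case $u\to0$ and $H\to0$.

It follows that every interval on which $u$ rises ends at a maximum. Let $x_1<x_2<\dots$ be the maxima before $x_\star$, and let $J\ge1$ be their number, possibly infinite. Put $s_0=-\infty$. Let $s_j$ be the minimum following $x_j$, or $s_j=x_\star$ if there is none. We call $(s_{j-1},s_j)$ the $j$th lobe.

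\paragraph{The limit $\delta\to0$.}
Consider any sequence with $\delta\to0$, $\theta\to\theta_0$ and $\beta$ convergent. The limit of Eq.~\eqref{eq:u} is $\ddot u-u/4+u^5=0$. Its positive solutions of zero energy are the translates of
\begin{equation}
U(x)=\frac{e^{x/2}}{\sqrt{1+e^{2x}/3}}=\left(\tfrac34\right)^{1/4}\operatorname{sech}^{1/2}\!\left(x-\ln\sqrt3\right).
\end{equation}
By Eqs.~\eqref{eq:apriori}--\eqref{eq:u} and the Arzel\`a--Ascoli theorem, $u\to U$ in $C^1$ on compact intervals, up to $x_\star$. Now $\dot U/U>-\frac12$ at every finite point, whereas $\dot u/u\to-\frac12$ at $x_\star$. Thus $x_\star\to\infty$. Since minima have $u=O(\sqrt\delta)$, also $s_1\to\infty$.

Fix $j$ and suppose that $J\ge j$ along the sequence. Dominated convergence and an integration by parts give
\begin{equation}
\frac{1}{h_c}\int_{-\infty}^{s_j}h\,u^N\dot u\,dx\ \to\ \int_{-\infty}^{\infty} e^{-x/2}U^6\dot U\,dx
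=\frac1{14}\int_0^\infty\frac{y^2\,dy}{(1+y^2/3)^{7/2}}=\frac{\sqrt3}{35}.
\label{eq:loss}
\end{equation}

On each half of a lobe $u$ is monotone, so $\int\dot u^2dx=\int|\dot u|\,du\le\int u\,du$. Each lobe therefore contributes at most $C$ to $\int\dot u^2dx$, and the parts of it where $u<u_0$ contribute at most $u_0^2$. For $i\le j$, the first fact and Eq.~\eqref{eq:H} give $H(x_i)=O(\delta)$, so $u(x_i)^4\to\frac34$. Hence $u(x_i+\cdot)$ converges in $C^1$ on compact intervals to the even translate of $U$. As before, both ends of the lobe recede to infinity, and so $u(s_i)\to0$. The second fact controls the tails, and we obtain
\begin{equation}
\int_{s_{i-1}}^{s_i}\dot u^2dx\ \to\ \int_{-\infty}^\infty\dot U^2dx
=\frac{\sqrt3}{8}\int_{-\infty}^{\infty}\operatorname{sech}y\,\tanh^2y\,dy=\frac{\sqrt3\,\pi}{16}.
\label{eq:gain}
\end{equation}
We insert Eqs.~\eqref{eq:loss} and \eqref{eq:gain} into Eq.~\eqref{eq:H}, with $g=7(2\beta+3)/(6\beta)+o(1)$. The choice \eqref{eq:kappa} of $\kappa$ then yields
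\begin{equation}
H(s_j)=\frac{\sqrt3\,\pi}{64}\,\delta\,\left[\,j-\theta_0+o(1)\right].
\label{eq:quant}
\end{equation}
To leading order, the relativistic term removes energy only in the first lobe, and each lobe restores the same amount.

\paragraph{Counting the lobes.}
There are three possibilities for $s_j$.
\begin{itemize}
\item[(a)] It is a minimum. Then $H(s_j)<0$, and Eq.~\eqref{eq:quant} gives $j\le\theta_0$.
\item[(b)] It equals $x_\star<\infty$. Then $H(s_j)\ge-o(\delta)$ by Eq.~\eqref{eq:exit}, so $j\ge\theta_0$.
\item[(c)] It equals $x_\star=\infty$. Then $H(s_j)=0$, so $j=\theta_0$.
\end{itemize}
By (a), $J$ is eventually bounded, and we may pass to a subsequence on which it is constant. Then $J-1\le\theta_0\le J$, with $\theta_0=J$ if the solutions are infinite.

The sequence was arbitrary. Hence, given $0<\xi<\frac12$, the following statements hold for all sufficiently small $\delta$. The number $J$ is finite. Every infinite solution has $|\theta-J|<\xi$. Every $\theta$ at distance at least $\xi$ from the positive integers gives a star with $J=\lceil\theta\rceil$.

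Now fix such a $\delta$. On the open set of $\theta$ that give stars, $J$ is locally constant. Indeed, $x_\star$ varies continuously, the zeros of $\dot u$ are simple, and Eqs.~\eqref{eq:center} and \eqref{eq:exit} keep them away from both ends. For $1\le j\le J_0$, however, $J=j$ at $\theta=j-\xi$ and $J=j+1$ at $\theta=j+\xi$. The interval between these values must therefore contain an infinite solution.

\paragraph{Finiteness of the mass.}
On the last descent of an infinite solution, $u\to0$, and $\dot u<0$ implies $v\ge\sigma>\nu h$. Hence
\begin{equation}
\frac{d\ln\cM}{d\tau}=\frac{S^2G}{Dv}\le Cu^{N-1}.
\label{eq:lnM}
\end{equation}
This first gives $\cM=O(S^{1/4})$. Then $h\le\int_S^\infty\cM S^{-2}dS=O(S^{-3/4})$, so $u$ decays exponentially in $\tau$. Using Eq.~\eqref{eq:lnM} again, we find that $\cM$ increases to a finite limit $M>0$. Since $D\to1$, it follows that $h\sim M/r$ and $r^3\pe\to0$. The last of Eqs.~\eqref{eq:con} now gives $m\to M$, so the solution is asymptotically flat. This completes the proof of the following statement.

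\paragraph{Result 3.} \emph{Let $J_0\ge1$ be an integer and let $0<\xi<\frac12$. There is a $\delta_0>0$ such that the following holds for the EoS \eqref{eq:poly} whenever $5-\delta_0<N<5$ and $1\le\beta\le N+1$. For each $j=1,\dots,J_0$, there is a regular solution of infinite radius and finite positive mass with}
\begin{equation}
h_c=\theta\,\frac{15\pi\beta}{32(2\beta+3)}\,(5-N),\qquad |\theta-j|<\xi .
\label{eq:spectrum}
\end{equation}
\emph{Every $\theta\in(0,J_0+\frac12]$ outside these $J_0$ intervals gives a star.}

\subsection{Physical variables}

For dust, $h=\beta\ln(1+n|\eta|\rho^{2n-1})$ and $5-N=(10n-6)/(2n-1)$. Thus, for each fixed $j$ and as $n\to(3/5)^+$, Eq.~\eqref{eq:spectrum} places an infinite solution at the central density given by
\begin{equation}
|\eta|\,\rho_c^{2n-1}=\left[\,j+o(1)\right](5n-3)\times
\begin{cases}
125\pi/208, & L_m=p,\\
25\pi/16, & L_m=-\rho .
\end{cases}
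\end{equation}
For the GR polytrope $p\propto\rho^{1+1/N}$ of Ref.~\cite{NU}, we have $h=(N+1)\ln(1+p/\rho)$, and the corresponding values are
\begin{equation}
\frac{p_c}{\rho_c}=\left[\,j+o(1)\right]\frac{\pi}{32}\,(5-N).
\end{equation}
These solutions lie in the weak-field regime, where the effective sound speed is small. By continuous dependence on $h_c$, the radii of stars diverge as their central densities approach that of an infinite solution. The stellar sequence thus splits into at least $J_0+1$ separate branches.

\section{Conclusions and outlook}

We have determined when the theory $F=R+\eta\cT^n$ has static spherical stars with a linear physical EoS. The answer, given in Table~\ref{tab:class}, lies entirely outside the sectors with an exact planar reduction.

For dust with positive effective pressure, there are no stars if $n\le3/5$. Slightly above this exponent the stellar sequence is broken into many branches, whose number is unbounded as $n\to3/5$. Above some exponent strictly smaller than $2/3$, every central density gives a star. The same arguments apply in GR. They prove that the infimum of the polytropic indices admitting an infinite regular solution lies strictly between $3$ and $5$, as the computations of Refs.~\cite{NU,HRU} indicated.

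Several questions remain. We have not evaluated $N_1$ or $\delta_0$, and our estimates do not locate the numerical threshold $N\approx3.339$. We have not shown that each interval in Result~3 contains only one infinite solution. Finally, existence does not imply stability. A radial perturbation analysis is needed to decide which entries of Table~\ref{tab:class} are viable, especially for the stars of type~I whose physical density grows outward.

\end{document}
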